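\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}_0}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
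\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}

\title[A short proof of the mean-field limit for lake vortices]{A short proof
of the mean-field limit of point vortices for the lake equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short and self-contained proof of M\'enard's theorem on
the mean-field limit of point vortices in a lake of variable depth. It holds
under the original hypotheses and treats weak, moderate and dominant
self-interactions at the same time.

We use the modulated energy, but we need no renormalised commutator estimate. A
large multiple of the Green kernel, minus its derivative along the limit flow,
is nonnegative on smooth densities of mean zero and tends to $+\infty$ on the
diagonal. Lower semicontinuity transfers this sign to the empirical measures in
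the limit, and Fatou's lemma concludes the proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lake equations}

The lake equations govern the depth-averaged velocity $u$ of an incompressible
fluid in a shallow basin of depth $b:\R^2\to(0,+\infty)$. We consider them in
vorticity form, with a forcing parameter $\alpha\geq0$:
\begin{equation}\label{lake}
\partial_t\omega+\div\left(\left(u-\alpha\frac{\nabla^\bot b}{b}\right)
\omega\right)=0,\qquad \div(bu)=0,\qquad \curl u=\omega.
\end{equation}
Here $(x_1,x_2)^\bot=(-x_2,x_1)$. For the Cauchy problem we refer to \cite{LOT}
and \cite{DF}. When the forcing dominates, \eqref{lake} is replaced, after a
change of time scale, by
\begin{equation}\label{transport}
\partial_t\omega-\div\left(\frac{\nabla^\bot b}{b}\,\omega\right)=0.
\end{equation}

The last two equations of \eqref{lake} determine $u$ only once its behaviour at
infinity is prescribed. As in \cite{Menard}, $u$ is always the field given by
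the Biot--Savart law
\begin{equation}\label{biot_savart}
u=-\frac1b\nabla^\bot G_b[\omega],\qquad
G_b[\omega](x):=\int g_b(x,y)\omega(y)\dd y,
\end{equation}
whose kernel is
\begin{equation}\label{def_gb}
g_b(x,y):=\sqrt{b(x)b(y)}\,g(x-y)+S_b(x,y),\qquad g(x):=-\frac1{2\pi}\ln|x|.
\end{equation}
The corrector $S_b$ is symmetric, vanishes at $(0,0)$ and satisfies, for each
$y\in\R^2$,
\begin{equation}\label{def_Sb}
\left\{\begin{aligned}
&-\div\left(\frac1b\nabla_xS_b(\cdot,y)\right)
=f_y:=-\sqrt{b(y)}\,g(\cdot-y)\,\Delta\left(\frac1{\sqrt b}\right),\\
&\ \nabla_xS_b(\cdot,y)\in L^r(\R^2)\quad\text{for all }r>2.
\end{aligned}\right.
\end{equation}
We prove in Proposition~\ref{prop_kernel} that exactly one function has these
properties, so that $g_b$ is the kernel of \cite{Menard}.

\subsection{Point vortices for the lake equations}

A concentrated vortex drifts along the level lines of $b$. This was found
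formally by Richardson \cite{Richardson} and proved in \cite{DVS,HLM}. Adding
this drift to the velocity induced by the other vortices, M\'enard
\cite{Menard} obtained the following model for $N$ vortices of intensity $1/N$:
\begin{equation}\label{pv}
\dot q_i=-\alpha_N\frac{\nabla^\bot b(q_i)}{b(q_i)}
-\frac1N\sum_{j\neq i}\frac{\nabla_x^\bot g_b(q_i,q_j)}{b(q_i)}.
\end{equation}
The number $\alpha_N\geq0$ is the strength of the self-interaction. If it is
large, one uses $\alpha_Nt$ as the new time variable, and the system becomes
\begin{equation}\label{pv_rescaled}
\dot q_i=-\frac{\nabla^\bot b(q_i)}{b(q_i)}
-\frac1{N\alpha_N}\sum_{j\neq i}\frac{\nabla_x^\bot g_b(q_i,q_j)}{b(q_i)}.
\end{equation}
A solution is a $\mathcal C^1$ trajectory along which the $q_i$ are distinct.
Its empirical measure, interaction energy and moment of inertia are
\[
\omega_N:=\frac1N\sum_i\delta_{q_i},\qquad
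E_N:=\frac1{N^2}\sum_{i\neq j}g_b(q_i,q_j),\qquad
I_N:=\frac1N\sum_i|q_i|^2.
\]

\subsection{Mean-field limits}

For constant depth, Schochet \cite{Schochet} showed by compactness, using ideas
of Delort \cite{Delort}, that subsequences of $(\omega_N)$ converge to weak
solutions of the Euler equations. Convergence to a given regular solution was
proved by Serfaty \cite{Serfaty} with the modulated energy method, which goes
back to \cite{Serfaty17} and to Duerinckx \cite{Duerinckx}.

This method bounds the derivative of the modulated energy by the modulated
energy itself. For smooth densities the bound is an integration by parts. Its
extension to sums of Dirac masses, called renormalisation, is the technical
part: see the survey \cite{Rosenzweig}. In \cite{Serfaty,NRS,RS}, and recently
in \cite{LeeRose}, it is done by smearing the charges and estimating the
contribution of close pairs. Hess-Childs, Rosenzweig and Serfaty \cite{HCRS}
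instead truncate the kernel by means of an integral representation, and use
Kato--Ponce estimates. These results concern translation invariant kernels.

The multiscale method of Nguyen and Serfaty \cite{NS} allows heterogeneous
forces. It requires a limit density with three bounded derivatives and
quantitatively well-prepared initial data, so it does not give the theorem
below.

The closest work to ours is \cite{Menard}, which contains the only earlier
proof of this theorem that we know. It carries out the smearing procedure for
$g_b$, with smeared charges adapted to the depth. It relies on commutator
estimates from \cite{NRS}, on Delort's argument, and on a study of $g_b$ through
weighted Sobolev spaces, far-field expansions and H\"older estimates.

\subsection{Notations and assumptions}

\subsubsection{Notations}

\begin{itemize}
\item We set $\jb x:=(1+|x|^2)^{1/2}$, $\ln_+:=\max(\ln,0)$ and
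\[
\ell(x,y):=\ln_+\frac1{|x-y|},\qquad w(x,y):=\jb x^{3/2}+\jb y^{3/2}.
\]
\item $\cD$ is the space of functions in $\mathcal C_c^\infty(\R^2)$ with
integral zero.
\item For a kernel $k$ and a signed measure $\nu$,
\[
\cE[k](\nu):=\iint_{x\neq y}k(x,y)\dd\nu(x)\dd\nu(y).
\]
For instance $E_N=\cE[g_b](\omega_N)$.
\item For a Lipschitz vector field $v$, possibly unbounded, we set
$\norm v_{\Lip}:=|v(0)|+\norm{\nabla v}_{L^\infty}$ and
\[
K_v(x,y):=v(x)\cdot\nabla_xg_b(x,y)+v(y)\cdot\nabla_yg_b(x,y).
\]
\item $\rightharpoonup$ is the weak-$\ast$ convergence of probability measures.
The constants $C$ and $c$ are positive and do not depend on $N$ or $t$, unless
otherwise stated.
\end{itemize}

\subsubsection{Assumptions}

We keep the two assumptions of \cite{Menard}.

\begin{assumption}\label{ass_b}
The depth $b$ is smooth, $0<\inf b\leq\sup b<+\infty$, and
$|\nabla b(x)|+|D^2b(x)|\leq C\jb x^{-4-\gamma}$ for some $\gamma>0$.
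\end{assumption}

\begin{assumption}\label{ass_omega}
The $\omega(t)$, $0\leq t\leq T$, are probability densities supported in a
common compact set. The map $t\mapsto\omega(t)$ is bounded and weakly-$\ast$
continuous in $L^\infty(\R^2)$, and
$\nabla G_b[\omega]\in L^\infty([0,T],W^{1,\infty})$.
\end{assumption}

Equations \eqref{lake} and \eqref{transport} are understood in the sense of
distributions.

\subsection{Main result and plan of the paper}

We prove the following statement, which is \cite[Theorem~1.8]{Menard}.

\begin{theorem}\label{main}
Let $b$ and $\omega$ satisfy Assumptions~\ref{ass_b} and \ref{ass_omega}, and
write $\omega_0=\omega(0)$. Suppose that we are in one of the following two
regimes:
\begin{enumerate}
\item $\alpha_N\to\alpha\in[0,+\infty)$, $\omega$ solves \eqref{lake} and
$(q_1,\dots,q_N)$ solves \eqref{pv};
\item $\alpha_N\to+\infty$, $\omega$ solves \eqref{transport} and
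$(q_1,\dots,q_N)$ solves \eqref{pv_rescaled}.
\end{enumerate}
Suppose also that $(I_N(0))_N$ is bounded, that
$\omega_N(0)\rightharpoonup\omega_0$ and that
\[
E_N(0)\longrightarrow\iint g_b(x,y)\omega_0(x)\omega_0(y)\dd x\dd y.
\]
Then, for every $t\in[0,T]$, we have $\omega_N(t)\rightharpoonup\omega(t)$ and
\[
E_N(t)\longrightarrow\iint g_b(x,y)\omega(t,x)\omega(t,y)\dd x\dd y.
\]
\end{theorem}

Let us describe the proof. The modulated energy is
\[
\cF_N(t):=\cE[g_b](\omega_N(t)-\omega(t)).
\]
If $V$ is the field that transports $\omega$, then for every constant $\Lambda$
\[
\dot\cF_N-\Lambda\cF_N=-\cE[\Lambda g_b-K_V](\omega_N-\omega)+o(1).
\]
The idea is to treat $\Lambda g_b-K_V$ as a single kernel. For large $\Lambda$,
its quadratic form is nonnegative on $\cD$, and it tends to $+\infty$ on the
diagonal. The second property makes the form lower semicontinuous along
empirical measures. Hence the right-hand side is asymptotically nonpositive,
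and no renormalisation error has to be estimated. The same principle, applied
to $g_b(x,y)-\xi(x)\xi(y)$ for a test function $\xi$, shows that $\cF_N$
controls weak convergence.

The semicontinuity argument, by truncation of the kernel at a large height, is
classical in potential theory (see \cite[Chapter~2]{SerfatyBook}). It plays
here the role that the control of concentration defects by the energy plays in
weak-strong uniqueness \cite{BDS}. We have not seen it applied to
$\Lambda g_b-K_V$ as a substitute for renormalisation, and this is the
contribution of the paper. The other steps are shortened versions of known
arguments, which we credit where they appear. No result of \cite{Menard} is
used.

\begin{remark}
Like Theorem~\ref{main} itself, the argument is qualitative. It does not give
the algebraic rate of the intermediate estimate \cite[Theorem~7.1]{Menard}.
\end{remark}

The rest of the paper is arranged as follows.
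\begin{itemize}
\item In Section~\ref{sec2} we construct $g_b$ and bound $g_b$ and $K_v$.
\item In Section~\ref{sec3} we bound the energy and the moment of inertia.
\item In Section~\ref{sec4} we differentiate $\cF_N$.
\item In Section~\ref{sec5} we prove the positivity principle.
\item In Section~\ref{sec6} we check that it applies to $\Lambda g_b-K_V$.
\item In Section~\ref{sec7} we prove Theorem~\ref{main}.
\end{itemize}

\section{Velocity reconstruction}\label{sec2}

In this section we write $L:=-\div(b^{-1}\nabla\,\cdot\,)$ and
$Z:=L^1(\R^2)\cap L^4(\R^2)$. Constants depend only on $b$ and on the Lebesgue
exponents.

\subsection{The elliptic problem}

We invert $L$ by the perturbation argument of Bojarski and Meyers
\cite{Bojarski,Meyers}. It uses the operator $\Pi:=\nabla\Delta^{-1}\div$. For
$1<p<\infty$, this is a bounded projection of $L^p(\R^2,\R^2)$ onto the
gradient fields, and its kernel consists of the divergence-free fields. For
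$p=2$ it is orthogonal. We refer to \cite{Stein} for the Calder\'on--Zygmund
theory behind these facts.

\begin{lemma}\label{lem_elliptic}
For $f\in Z$, the equation $L\psi=f$ has a solution such that
$\nabla\psi\in L^r$ for all $r>2$, and it is unique up to a constant. This
solution is $\mathcal C^1$, and
$\norm{\nabla\psi}_{L^r}\leq C_r\norm f_Z$ for $2<r\leq\infty$. If $f\in\cD$,
then $\nabla\psi\in L^2$ and
\begin{equation}\label{variational}
\int f\xi=\int\frac1b\nabla\psi\cdot\nabla\xi\qquad
\text{for all }\xi\in\mathcal C^1(\R^2)\text{ with }\nabla\xi\in L^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_0:=\inf b$ and $\sigma:=1-b_0/b$, so that $\norm\sigma_{L^\infty}<1$.
Since $\Pi$ has norm one on $L^2$, the Riesz--Thorin theorem gives
$p_0\in(2,4]$ such that $e\mapsto\Pi(\sigma e)$ has norm less than one on $L^p$
for $2\leq p\leq p_0$.

Let $2<p\leq p_0$ and write $f=-\div F$ with $F\in L^p$. One can take
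$F=\nabla g\ast f$. As $\nabla g\in L^1+L^p$, Young's inequality then gives
$\norm F_{L^p}\leq C\norm f_Z$. A field $e\in L^p$ is the gradient of a
solution if and only if $\Pi e=e$ and $\Pi(e/b-F)=0$, that is, if and only if
\[
e=\Pi(\sigma e)+b_0\Pi F.
\]
This equation has exactly one solution, namely
\begin{equation}\label{neumann}
\nabla\psi=b_0\sum_{n\geq0}(\Pi\sigma)^n\Pi F.
\end{equation}
It does not depend on $p$, and $\norm{\nabla\psi}_{L^p}\leq C\norm f_Z$. Since
$-\Delta\psi=bf-\nabla\ln b\cdot\nabla\psi$, the norm
$\norm{\Delta\psi}_{L^p}$ obeys the same bound. The Calder\'on--Zygmund
estimate yields $\norm{\nabla\psi}_{W^{1,p}}\leq C\norm f_Z$. By Morrey's
embedding, $\nabla\psi$ is continuous and
$\norm{\nabla\psi}_{L^\infty}\leq C\norm f_Z$. The other exponents follow by
interpolation.

If $f\in\cD$, we can choose $F\in\mathcal C_c^\infty$, and \eqref{neumann}
converges in $L^2$ as well. The field $b^{-1}\nabla\psi-F\in L^2$ is divergence
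free, hence orthogonal to $\nabla\xi$. Since $\int F\cdot\nabla\xi=\int f\xi$,
we get \eqref{variational}.
\end{proof}

\subsection{The Green kernel}

The decomposition \eqref{def_gb} comes from \cite{DVS,Menard}, and the
symmetrisation below follows the idea of \cite{Menard}.

\begin{proposition}\label{prop_kernel}
There is a unique symmetric solution $S_b$ of \eqref{def_Sb} with
$S_b(0,0)=0$. It belongs to $\mathcal C^1(\R^2\times\R^2)$, and
\begin{equation}\label{bound_Sb}
|\nabla_xS_b(x,y)|\leq C\jb y^{1/2},\qquad |S_b|\leq Cw.
\end{equation}
For $\nu\in\cD$, the function $H=G_b[\nu]$ is the solution of $LH=\nu$ given by
Lemma~\ref{lem_elliptic}. In particular
\begin{equation}\label{energy}
\cE[g_b](\nu)=\int\frac1b|\nabla H|^2.
\end{equation}
\end{proposition}

\begin{proof}
We have $2\pi g(x-y)=\ell(x,y)-\ln_+|x-y|$. The function $\ell(\cdot,y)$ is a
translate of a fixed element of $Z$. The function $\ln_+|x-y|$ is Lipschitz and
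at most $C(\jb x^{1/2}+\jb y^{1/2})$. As
$|\Delta(b^{-1/2})|\leq C\jb x^{-4}$, the map $y\mapsto f_y$ is continuous with
values in $Z$, and $\norm{f_y}_Z\leq C\jb y^{1/2}$.

Let $R(\cdot,y)$ be the solution of $LR(\cdot,y)=f_y$ given by
Lemma~\ref{lem_elliptic}, normalised by $R(0,y)=0$. By that lemma, $\nabla_xR$
is jointly continuous, hence so is $R$, and
\begin{equation}\label{bound_R}
\norm{\nabla_xR(\cdot,y)}_{L^r}\leq C_r\jb y^{1/2}\qquad(2<r\leq\infty).
\end{equation}
Put $\Gamma(x,y):=\sqrt{b(x)b(y)}\,g(x-y)+R(x,y)$. The identity
\[
L(\sqrt b\,h)=-b^{-1/2}\Delta h+h\,\Delta(b^{-1/2}),
\]
applied to $h=\sqrt{b(y)}\,g(\cdot-y)$, gives $L\Gamma(\cdot,y)=\delta_y$. So
for $\nu\in\cD$ the function $H_\nu:=\int\Gamma(\cdot,y)\nu(y)\dd y$ solves
$LH_\nu=\nu$. Its gradient belongs to $L^r$ for all $r>2$, by \eqref{bound_R}
and because the gradient of $\sqrt b\,(g\ast(\sqrt b\,\nu))$ is
$O(\jb x^{-1})$. Thus $H_\nu$ is the solution of Lemma~\ref{lem_elliptic}, and
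\eqref{variational} gives, for $\nu,\nu'\in\cD$,
\[
\iint\Gamma(x,y)\nu'(x)\nu(y)\dd x\dd y
=\int\frac1b\nabla H_{\nu'}\cdot\nabla H_\nu.
\]
The right-hand side is symmetric in $(\nu,\nu')$. Therefore the continuous
function $R(x,y)-R(y,x)$ has integral zero against $\nu'(x)\nu(y)$. Letting
$\nu'$ and $\nu$ approximate $\delta_x-\delta_0$ and $\delta_y-\delta_0$, we
find
\[
R(x,y)-R(y,x)-R(x,0)+R(y,0)=0.
\]

Hence $S_b(x,y):=R(x,y)+R(y,0)$ is symmetric. It solves \eqref{def_Sb} and
vanishes at $(0,0)$. Since $\nabla_xS_b=\nabla_xR$ is continuous, symmetry
shows that $S_b$ is $\mathcal C^1$. The bounds \eqref{bound_Sb} follow from
\eqref{bound_R}, which gives $|S_b(x,y)|\leq C(|x|\jb y^{1/2}+|y|)$. Moreover
$G_b[\nu]-H_\nu$ is constant, and \eqref{energy} is \eqref{variational} with
$f=\nu$ and $\xi=H$. Finally, the difference of two symmetric solutions depends
only on $y$ by Lemma~\ref{lem_elliptic}, so it is constant.
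\end{proof}

\begin{corollary}\label{cor_bounds}
Let $v$ be a Lipschitz vector field. Off the diagonal, $g_b$ and $K_v$ are
continuous and symmetric, and
\begin{gather}
c\ell-Cw\leq g_b\leq C(\ell+w),\label{bound_gb}\\
|K_v|\leq C\norm v_{\Lip}(\ell+w).\label{bound_K}
\end{gather}
On each bounded set, $|x-y|\,|\nabla g_b(x,y)|$ is bounded.
\end{corollary}

\begin{proof}
The statements about $g_b$ follow from \eqref{def_gb} and
Proposition~\ref{prop_kernel}. Since $\nabla g$ is odd,
\begin{align*}
K_v(x,y)={}&\sqrt{b(x)b(y)}\,(v(x)-v(y))\cdot\nabla g(x-y)\\
&+\tfrac12\sqrt{b(x)b(y)}\,
\big((v\cdot\nabla\ln b)(x)+(v\cdot\nabla\ln b)(y)\big)\,g(x-y)\\
&+v(x)\cdot\nabla_xS_b(x,y)+v(y)\cdot\nabla_xS_b(y,x).
\end{align*}
We have $|v(x)|\leq C\norm v_{\Lip}\jb x$, and $\jb x|\nabla b(x)|$ is bounded.
Up to the factor $C\norm v_{\Lip}$, the three lines are therefore bounded by
$1$, $\ell+w$ and $w$ respectively.
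\end{proof}

\section{Point vortices}\label{sec3}

In Sections~\ref{sec3}, \ref{sec4} and \ref{sec7} we work under the hypotheses
of Theorem~\ref{main}. To treat the two regimes together, we set
\[
(\lambda_N,\kappa_N):=(\alpha_N,1)\ \text{ in regime (1)},\qquad
(\lambda_N,\kappa_N):=(1,\alpha_N^{-1})\ \text{ in regime (2)}.
\]
In both cases $(\lambda_N,\kappa_N)$ has a finite limit $(\lambda,\kappa)$, and
the vortex system reads
\begin{equation}\label{pv_unified}
\dot q_i=\lambda_Nv_0(q_i)-\kappa_N\frac{W_i^\bot}{b(q_i)},\qquad
v_0:=-\frac{\nabla^\bot b}{b},\quad
W_i:=\frac1N\sum_{j\neq i}\nabla_xg_b(q_i,q_j).
\end{equation}
The symmetry of $g_b$ gives, for every vector field $v$,
\begin{equation}\label{symmetrisation}
\frac2N\sum_iv(q_i)\cdot W_i=\cE[K_v](\omega_N).
\end{equation}
As in \cite{Menard}, the energy and the moment of inertia are estimated
together.

\begin{proposition}\label{prop_apriori}
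The quantity $D_N:=1+I_N+\cE[\ell](\omega_N)$ is bounded uniformly in $N$ and
$t\in[0,T]$. Consequently, for every kernel $k$ with $|k|\leq\ell+w$,
\begin{equation}\label{uniform}
\big|\cE[k](\omega_N(t))\big|+\big|\cE[k](\omega_N(t)-\omega(t))\big|\leq C.
\end{equation}
\end{proposition}

\begin{proof}
We have $\cE[w](\omega_N)\leq2(1+I_N)$. By \eqref{bound_gb}, we can fix $A$ so
large that $Y_N:=E_N+A(1+I_N)$ satisfies $cD_N\leq Y_N\leq CD_N$. Let
$v_1(x):=x^\bot/b(x)$. From \eqref{pv_unified} and \eqref{symmetrisation},
\begin{align*}
\dot E_N&=\frac2N\sum_i\dot q_i\cdot W_i=\lambda_N\,\cE[K_{v_0}](\omega_N),\\
\dot I_N&=\frac2N\sum_i\dot q_i\cdot q_i
=2\lambda_N\int x\cdot v_0\dd\omega_N+\kappa_N\,\cE[K_{v_1}](\omega_N).
\end{align*}
The fields $v_0$ and $v_1$ are Lipschitz by Assumption~\ref{ass_b}. Hence
\eqref{bound_K} gives $|\dot Y_N|\leq CD_N\leq CY_N$. The sequence $(Y_N(0))$
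is bounded by hypothesis, so Gr\"onwall's lemma bounds $D_N$. Finally
\eqref{uniform} follows, because
\begin{equation}\label{bound_potential}
\int(\ell+w)(x,y)\,\omega(t,y)\dd y\leq C\jb x^{3/2}.\qedhere
\end{equation}
\end{proof}

\begin{remark}
For fixed $N$, this estimate excludes collisions and escape to infinity. Hence
the local solutions provided by Peano's theorem extend to $[0,T]$. We do not
use uniqueness.
\end{remark}

\section{Time derivative of the modulated energy}\label{sec4}

Let $\psi:=G_b[\omega]$ and $u:=-b^{-1}\nabla^\bot\psi$. In both regimes
\[
\partial_t\omega+\div(V\omega)=0,\qquad V:=\lambda v_0+\kappa u.
\]
For each $x$, the kernel $\nabla_xg_b(x,\cdot)$ is locally integrable, so
$\nabla\psi(t,x)$ is continuous in $t$. The bound of
Assumption~\ref{ass_omega} therefore holds at every time. In particular $V$ is
continuous, bounded, and Lipschitz in $x$ uniformly in $t$.

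\begin{proposition}\label{prop_derivative}
The function $\cF_N$ is absolutely continuous on $[0,T]$ and, almost
everywhere,
\[
\dot\cF_N=\cE[K_V](\omega_N-\omega)+r_N,\qquad
|r_N|\leq C\big(|\lambda_N-\lambda|+|\kappa_N-\kappa|\big).
\]
\end{proposition}

\begin{proof}
A weakly continuous curve of probability measures that solves the continuity
equation with a bounded, uniformly Lipschitz field is the image of its initial
value by the flow \cite[Proposition~8.1.8]{AGS}. Thus, if $X_t$ is the flow of
$V$,
\begin{multline*}
\cF_N(t)=E_N(t)-\frac2N\sum_i\int g_b(q_i(t),X_t(y))\,\omega_0(y)\dd y\\
+\iint g_b(X_t(x),X_t(y))\,\omega_0(x)\omega_0(y)\dd x\dd y.
\end{multline*}
We may differentiate under the integrals. Indeed, fix $N$ and let $z(t)$ be one
of the paths $q_i(t)$ or $X_t(x)$, $x\in\supp\omega_0$. These paths are
Lipschitz and stay in a bounded set, and
\[
\int_0^T\!\!\int\frac{\omega_0(y)}{|z(t)-X_t(y)|}\dd y\dd t
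=\int_0^T\!\!\int\frac{\omega(t,y)}{|z(t)-y|}\dd y\dd t\leq C.
\]
If two Lipschitz paths meet, the inverse of their distance is not integrable in
time. So for $\omega_0$-almost every $y$, the paths $z(t)$ and $X_t(y)$ never
meet, and the chain rule applies to $g_b(z(t),X_t(y))$. By
Corollary~\ref{cor_bounds} the derivative is at most $C_N|z(t)-X_t(y)|^{-1}$,
and Fubini's theorem applies.

The derivative of $\cF_N$ is affine in the velocities $\dot q_i$, with
coefficients $\frac2NP_i$, where $P_i:=W_i-\nabla\psi(q_i)$. It would equal
$\cE[K_V](\omega_N-\omega)$ if every $\dot q_i$ were equal to $V(q_i)$. Hence
\[
r_N=\frac2N\sum_i\big(\dot q_i-V(q_i)\big)\cdot P_i.
\]
Let $e_N:=(\lambda_N-\lambda)v_0+(\kappa_N-\kappa)u$. By \eqref{pv_unified},
\[
\dot q_i-V(q_i)=e_N(q_i)-\kappa_N\frac{P_i^\bot}{b(q_i)}.
\]
The last term is orthogonal to $P_i$, so \eqref{symmetrisation} gives
\[
r_N=\cE[K_{e_N}](\omega_N)-2\int e_N\cdot\nabla\psi\dd\omega_N.
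\]
Now $\norm{e_N}_{W^{1,\infty}}\leq C(|\lambda_N-\lambda|+|\kappa_N-\kappa|)$ and
$\nabla\psi$ is bounded. We conclude by \eqref{bound_K} and \eqref{uniform}.
\end{proof}

\section{Properties of the modulated energy}\label{sec5}

This section is static. We fix a bounded probability density $\omega$ with
compact support. For each $N$, we let $\omega_N$ be the empirical measure of
$N$ distinct points, and we assume that $(I_N)$ is bounded.

\begin{definition}\label{def_admissible}
A kernel $k$, continuous and symmetric on $\{x\neq y\}$, is \emph{admissible}
if:
\begin{enumerate}
\item[(i)] $c\ell-Cw\leq k\leq C(\ell+w)$ for some $c,C>0$;
\item[(ii)] $\cE[k](\nu)\geq0$ for all $\nu\in\cD$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop_positivity}
If $k$ is admissible, then
$\displaystyle\liminf_{N\to\infty}\cE[k](\omega_N-\omega)\geq0$.
\end{proposition}

\begin{corollary}\label{cor_coercivity}
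The following assertions are equivalent:
\begin{enumerate}
\item $\limsup_{N\to\infty}\cE[g_b](\omega_N-\omega)\leq0$;
\item $\omega_N\rightharpoonup\omega$ and $E_N\to\cE[g_b](\omega)$.
\end{enumerate}
\end{corollary}

We shall use two elementary facts. First, the second moments are bounded and
$w$ is subquadratic. So if $\omega_N\rightharpoonup\mu$, then $\mu$ has a finite
second moment, and the convergences of $\omega_N$ to $\mu$ and of
$\omega_N^{\otimes2}$ to $\mu^{\otimes2}$ hold against continuous functions
bounded by $C\jb x^{3/2}$ and $Cw$ respectively. Second, if $k$ is admissible,
the potential
\[
U(x):=\int k(x,y)\omega(y)\dd y
\]
is bounded by $C\jb x^{3/2}$, as in \eqref{bound_potential}. It is continuous
by Vitali's theorem, since $k(x,\cdot)$ is bounded in $L^2(\omega)$ locally
uniformly in $x$.

\begin{proof}[Proof of Proposition~\ref{prop_positivity}]
We may assume that the lower limit is less than $+\infty$. After extraction, it
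is a limit and, by Prokhorov's theorem, $\omega_N\rightharpoonup\mu$ for some
probability measure $\mu$. We set $k=\ell=+\infty$ on the diagonal.

\begin{claim}
The function $\ell+w$ is integrable for $(\mu+\omega)^{\otimes2}$, and
\[
\lim_{N\to\infty}\cE[k](\omega_N-\omega)\geq\cE[k](\mu-\omega).
\]
\end{claim}

Let $M>0$. By the lower bound in (i), $\min(k,M)$ is continuous on the whole of
$\R^2\times\R^2$, and its absolute value is at most $M+Cw$. The diagonal has
mass $1/N$ for $\omega_N^{\otimes2}$, so
\[
\cE[k](\omega_N-\omega)\geq\iint\min(k,M)\dd\omega_N^{\otimes2}-\frac MN
-2\int U\dd\omega_N+\int U\omega.
\]
We let $N\to\infty$, and then $M\to\infty$ by monotone convergence:
\[
\lim_{N\to\infty}\cE[k](\omega_N-\omega)\geq
\iint k\dd\mu^{\otimes2}-2\int U\dd\mu+\int U\omega.
\]
Thus $\iint k\dd\mu^{\otimes2}$ is finite, and so is
$\iint\ell\dd\mu^{\otimes2}$ by (i). In particular $\mu^{\otimes2}$ does not
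charge the diagonal. Together with \eqref{bound_potential}, this proves the
claim.

\begin{claim}
$\cE[k](\mu-\omega)\geq0$.
\end{claim}

By dominated convergence, it suffices to prove that $\cE[k](\nu)\geq0$ for
$\nu:=\mathbf 1_B\,\mu-\mu(B)\,\omega$, where $B$ is any ball centred at the
origin. This measure has compact support and mass zero. Let
$\rho_\epsilon\geq0$ be a smooth radial mollifier supported in $B(0,\epsilon)$,
with $\epsilon\leq1$. Then $\nu\ast\rho_\epsilon\in\cD$, and (ii) gives
\[
0\leq\cE[k](\nu\ast\rho_\epsilon)=\iint k_\epsilon\dd\nu^{\otimes2},\qquad
k_\epsilon:=k\ast(\rho_\epsilon\otimes\rho_\epsilon).
\]
Off the diagonal, $k_\epsilon\to k$. On a given bounded set, (i) gives
$|k(x,y)|\leq C_1-C_2\ln|x-y|$ with $C_1,C_2>0$. This majorant is superharmonic
in each variable, so radial averaging does not increase it. Hence one such
majorant bounds all the $|k_\epsilon|$ on $(\supp\nu)^2$. It is integrable for
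$|\nu|^{\otimes2}$ by the first claim. Dominated convergence yields
$\cE[k](\nu)\geq0$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_coercivity}]
Let $\xi\in\mathcal C_c^\infty(\R^2)$ with $\int b^{-1}|\nabla\xi|^2\leq1$. For
$\nu\in\cD$, the identities \eqref{variational} and \eqref{energy} and the
Cauchy--Schwarz inequality give $(\int\xi\nu)^2\leq\cE[g_b](\nu)$. By
\eqref{bound_gb}, the kernel $g_b(x,y)-\xi(x)\xi(y)$ is therefore admissible.
The diagonal contributes $O(1/N)$ to $(\int\xi\dd(\omega_N-\omega))^2$, so
Proposition~\ref{prop_positivity} gives
\[
\liminf_{N\to\infty}\left[\cE[g_b](\omega_N-\omega)
-\left(\int\xi\dd(\omega_N-\omega)\right)^2\right]\geq0.
\]
Thus (1) implies that $\cE[g_b](\omega_N-\omega)\to0$ and that
$\int\xi\dd(\omega_N-\omega)\to0$. By homogeneity the last limit holds for all
$\xi\in\mathcal C_c^\infty$, so $\omega_N\rightharpoonup\omega$.

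Now write
\[
\cE[g_b](\omega_N-\omega)=E_N-\cE[g_b](\omega)
-2\int G_b[\omega]\dd(\omega_N-\omega).
\]
The function $G_b[\omega]$ is the potential $U$ of the admissible kernel $g_b$.
So the last integral tends to zero whenever $\omega_N\rightharpoonup\omega$,
and both implications follow.
\end{proof}

\section{Control of the main term}\label{sec6}

We now need the stress-energy computation of \cite{Serfaty}, which was extended
to variable depth in \cite{Menard}. We only need it for smooth densities.

\begin{proposition}\label{prop_main_term}
There is a constant $C_b$ such that $\Lambda g_b-K_v$ is admissible for every
Lipschitz field $v$ and every $\Lambda>C_b\norm v_{\Lip}$.
\end{proposition}

\begin{proof}
Condition (i) follows from \eqref{bound_gb} and \eqref{bound_K}. For (ii) we
show that
\begin{equation}\label{commutator}
|\cE[K_v](\nu)|\leq C\norm v_{\Lip}\,\cE[g_b](\nu)\qquad
\text{for all }\nu\in\cD.
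\end{equation}
The left-hand side involves only the values of $v$ on $\supp\nu$. Multiplying
$v$ by a cutoff $\chi(\cdot/R)$, with $R$ large, increases $\norm v_{\Lip}$ by
at most a fixed factor. So we may assume that $v$ has compact support.

The function $H=G_b[\nu]$ solves $LH=\nu$, so it is smooth by interior elliptic
regularity. Two integrations by parts give
\begin{align*}
\cE[K_v](\nu)=2\int(v\cdot\nabla H)\,\nu
&=2\int\frac1b\nabla H\cdot\nabla(v\cdot\nabla H)\\
&=\int\frac2b\sum_{i,j}\partial_iv_j\,\partial_iH\,\partial_jH
-\int\div\left(\frac vb\right)|\nabla H|^2.
\end{align*}
Since $|\nabla v|+|\div(v/b)|\leq C\norm v_{\Lip}$, the estimate
\eqref{commutator} follows from \eqref{energy}.
\end{proof}

\section{Mean-field limit}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\Lambda>C_b\sup_{s\in[0,T]}\norm{V(s)}_{\Lip}$ and set
\[
J_N(s):=\cE[\Lambda g_b-K_{V(s)}](\omega_N(s)-\omega(s)).
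\]
By Corollary~\ref{cor_bounds} and Proposition~\ref{prop_apriori}, $J_N(s)$ and
$I_N(s)$ are bounded uniformly in $N$ and $s$. By
Propositions~\ref{prop_main_term} and \ref{prop_positivity},
\[
\liminf_{N\to\infty}J_N(s)\geq0\qquad\text{for every }s\in[0,T].
\]
Proposition~\ref{prop_derivative} gives, for every $t\in[0,T]$,
\[
e^{-\Lambda t}\cF_N(t)=\cF_N(0)-\int_0^te^{-\Lambda s}J_N(s)\dd s
+\int_0^te^{-\Lambda s}r_N(s)\dd s,
\]
and $r_N\to0$ uniformly. The hypotheses on the initial data and
Corollary~\ref{cor_coercivity} give $\limsup\cF_N(0)\leq0$. By Fatou's lemma,
\[
\limsup_{N\to\infty}\cF_N(t)\leq0.
\]
Applying Corollary~\ref{cor_coercivity} at time $t$, we obtain
$\omega_N(t)\rightharpoonup\omega(t)$ and $E_N(t)\to\cE[g_b](\omega(t))$ in
both regimes.
\end{proof}

\end{document}
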